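\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\renewcommand{\d}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{proof}{\par\smallbreak\noindent{\sl Proof.~}}{\hfill$\Box$\par\medbreak}
\newenvironment{subproof}{\par\noindent{\it Proof of Claim.~}}{\hfill$\Box$\par\smallbreak}
\numberwithin{equation}{section}

\title{A Short Proof of Hopf Bifurcation for\\
General 1D Semilinear Wave Equations with Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

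\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the Hopf bifurcation theorem of Kmit and Recke for
$$
\d_t^2u(t,x)-a(x,\la)^2\d_x^2u(t,x)=b(x,\la,u(t,x),u(t-\tau,x),\d_tu(t,x),\d_xu(t,x)),\quad x\in(0,1).
$$
It covers existence, local uniqueness, regularity and $C^\infty$-dependence on the parameters, for delays of either sign.

The proof works with the second-order equation itself and rests on one a priori estimate in $C^1$. That estimate gives uniqueness and bounds all derivatives of a sequence of Galerkin approximations. No partial integral equations and no generalized implicit function theorem are needed.

Local uniqueness holds among solutions that are small in $C^1$, which is also what the original argument yields. The original statement asks only for smallness in the maximum norm. We show by an example that this is not sufficient in general.
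\end{abstract}

\section{Introduction}

\subsection{The problem}

We study small time-periodic solutions of the equation in the abstract under the boundary conditions $u(t,0)=\d_xu(t,1)=0$. After time is rescaled by the unknown frequency $\om$, the problem becomes
\begin{equation}\label{problem}
\left.
\begin{array}{l}
\om^2\d_t^2u-a(x,\la)^2\d_x^2u=b(x,\la,u,u(t-\om\tau,x),\om\d_tu,\d_xu),\\[1mm]
u(t,0)=\d_xu(t,1)=0,\qquad u(t+2\pi,x)=u(t,x).
\end{array}
\right\}
\end{equation}
The functions $a:[0,1]\times\R\to(0,\infty)$ and $b:[0,1]\times\R^5\to\R$ are always $C^\infty$-smooth, with $b(x,\la,0,0,0,0)=0$. Solutions are understood to be classical, that is, of class $C^2$.

Kmit and Recke \cite{KR} proved a Hopf bifurcation theorem for \eqref{problem}. They had to overcome two obstacles. The linearization must be inverted uniformly over all temporal frequencies. Moreover, each differentiation with respect to $\om$, $\tau$ or $\la$ costs a time derivative, so the classical implicit function theorem does not apply directly.

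We remove the first obstacle by an elementary estimate for the solution and its first derivatives. For the second, we truncate the Fourier series in time. The truncated problem loses no derivatives, so its solution is smooth in the parameters. The same estimate then bounds the derivatives of this solution independently of the truncation.

\subsection{Main results}

Let $C^k_{2\pi}$ be the Banach space of real $C^k$-functions on $\R\times[0,1]$ that are $2\pi$-periodic in $t$. We write $\|\cdot\|_\infty$ for the maximum norm and set
$$
\|u\|_1:=\max\{\|u\|_\infty,\|\d_tu\|_\infty,\|\d_xu\|_\infty\},\qquad
(y,z):=\int_0^1y\,\overline z\,dx .
$$
For $j=3,4,5,6$ let $b_j(x,\la):=\d_jb(x,\la,0,0,0,0)$ and $b_j^0:=b_j(\cdot,0)$, and let $a_0:=a(\cdot,0)$. The eigenvalues $\mu$ of the linearized problem are those for which the operator
$$
\Lambda(\mu,\tau,\la)y:=\left(\mu^2-b_5\mu-b_4e^{-\mu\tau}-b_3\right)y-a^2y''-b_6y'
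$$
has a nontrivial kernel in $Y:=\{y\in C^2([0,1];\C):y(0)=y'(1)=0\}$. The hypotheses are those of \cite{KR}.

\medskip\noindent
{\bf(A1)} For some $\tau_0\in\R$ the kernel of $\Lambda(i,\tau_0,0)$ is spanned by one function $u_0\ne0$.

\medskip\noindent
{\bf(A2)} $\Lambda(ik,\tau_0,0)$ is injective for all $k\in\Z\setminus\{\pm1\}$.

\medskip\noindent
By (A1), the adjoint problem
$$
\begin{array}{l}
\left(-1+ib_5^0-b_4^0e^{i\tau_0}-b_3^0\right)y=(a_0^2y)''-(b_6^0y)',\\[1mm]
y(0)=0,\qquad (a_0^2y)'(1)=b_6^0(1)y(1)
\end{array}
$$
has a solution $u_*\ne0$, unique up to a factor. We normalize it by $(u_*,u_*)=1$, which does not affect any of the statements below. Integration by parts gives
\begin{equation}\label{orth}
(\Lambda(i,\tau_0,0)y,u_*)=0\quad\mbox{for all }y\in Y.
\end{equation}
Put
$$
\sigma:=\left((2i-b_5^0+\tau_0e^{-i\tau_0}b_4^0)u_0,u_*\right),\qquad
\gamma:=e^{-i\tau_0}(b_4^0u_0,u_*).
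$$

\noindent
{\bf(A3)} $\sigma\ne0$ and $\rho:=\Im(\gamma/\sigma)\ne0$.

\begin{thm}\label{thm:hopf}
Assume {\rm(A1)--(A3)} and
\begin{equation}\label{damp}
\int_0^1\frac{b_5^0(x)}{a_0(x)}\,dx\ne0.
\end{equation}
Then there are $\eps_0>0$ and a $C^\infty$-map
$(\hat u,\hat\om,\hat\tau):[0,\eps_0]\times[-\eps_0,\eps_0]\to C^2_{2\pi}\times\R^2$
with the following properties.

(i) {\rm Existence:} If $\eps>0$, then $u=\eps\hat u(\eps,\la)$ is a non-stationary solution of \eqref{problem} with $\om=\hat\om(\eps,\la)$ and $\tau=\hat\tau(\eps,\la)$.

(ii) {\rm Asymptotic expansion:} $\hat u(0,0)=\Re(e^{it}u_0)$, $\hat\om(0,0)=1$, $\hat\tau(0,0)=\tau_0$, and $\d_\eps\hat\om(0,\la)=\d_\eps\hat\tau(0,\la)=0$ for all $\la\in[-\eps_0,\eps_0]$.

(iii) {\rm Local uniqueness:} There is $\delta>0$ such that every solution $(u,\om,\tau,\la)$ of \eqref{problem} with $u\ne0$ and
$\|u\|_1+|\om-1|+|\tau-\tau_0|+|\la|<\delta$
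satisfies $\om=\hat\om(\eps,\la)$, $\tau=\hat\tau(\eps,\la)$ and $u(t,x)=\eps[\hat u(\eps,\la)](t+\vp,x)$ for some $\eps\in(0,\eps_0]$ and $\vp\in\R$.

(iv) {\rm Regularity:} $\hat u(\eps,\la)\in C^k_{2\pi}$ for all $(\eps,\la)$ and all $k\in\N$.

(v) {\rm Smooth dependence:} $\hat u$ is $C^\infty$-smooth as a map into $C^k_{2\pi}$, for every $k\in\N$.
\end{thm}

This is \cite[Theorem 2]{KR}, with one necessary correction. (All references to \cite{KR} are to its arXiv version.) Assertion (iii) is printed there with $\|u\|_\infty$ in place of $\|u\|_1$. The proof in \cite{KR}, however, concerns solutions for which the two functions $\om\d_tu\pm a\d_xu$ are uniformly small, and this is equivalent to smallness of $\|u\|_1$. So it is the statement above that is established there. The printed version holds for a large class of nonlinearities, but not for all.

\begin{prop}\label{prop:norm}
(i) If $b$ is affine with respect to its last two arguments, then Theorem~\ref{thm:hopf}(iii) holds with $\|u\|_\infty$ in place of $\|u\|_1$.

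(ii) There are $a$ and $b$ satisfying all hypotheses of Theorem~\ref{thm:hopf} for which \eqref{problem} has a sequence of solutions $v_k$, with $\om=1$, $\tau=\tau_0$ and $\la=1/k$, such that $\|v_k\|_\infty\to0$ and $\|v_k\|_1\to\infty$.
\end{prop}

Any family as in Theorem~\ref{thm:hopf} is bounded in $C^1_{2\pi}$. Hence it contains no time shift of $v_k$ for large $k$.

The bifurcation direction for the nonlinearities considered in \cite[Theorem 4]{KR} also follows in a few lines.

\begin{prop}\label{prop:dir}
In the situation of Theorem~\ref{thm:hopf}, let $b(x,\la,\zeta)=\sum_{j=1}^4\beta_j(x,\la,\zeta_j)$ with smooth $\beta_j$ such that $\beta_j(x,\la,0)=\d_3^2\beta_j(x,0,0)=0$. Set $\beta_j^0:=\d_3^3\beta_j(\cdot,0,0)$. Then
$$
\d_\eps^2\hat\tau(0,0)=-\frac1{4\rho}\Re\frac I\sigma,\qquad
I:=\left((\beta_1^0+\beta_2^0e^{-i\tau_0}+i\beta_3^0)|u_0|^2u_0+\beta_4^0|u_0'|^2u_0',\,u_*\right).
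$$
\end{prop}

The prefactor stated in \cite{KR} is $3/(8\rho)$; the direct computation below gives $-1/(4\rho)$.

Section~\ref{sec:apriori} contains the a priori estimate. Section~\ref{sec:LS} splits the problem into an infinite-dimensional equation, solved in Section~\ref{sec:ext}, and a scalar complex equation, solved in Section~\ref{sec:bif}. This completes the proof of Theorem~\ref{thm:hopf}. Sections~\ref{sec:dir} and~\ref{sec:norm} prove the two propositions, which the proof of the theorem does not use.

\subsection{Remarks on related work}

The only earlier proof of Theorem~\ref{thm:hopf} known to us is that of \cite{KR}, which builds on the treatment of first-order systems in \cite{KRsys}. It passes to a first-order system and then to a system of partial integral equations. Fredholmness is obtained from Nikolskii's criterion, the image is determined through an adjoint system, and a shift-invariant complement of the kernel is chosen. The reduced equation is then solved by the generalized implicit function theorem of \cite{KRift}, whose proof uses the fiber contraction principle and the converse of Taylor's theorem. None of these steps occurs below.

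The later papers \cite{KRreg,KRnon} study the regularity of given periodic solutions, again through integral equations. Before \cite{KR}, Kosovali\'c and Pigott \cite{KP} used Fourier series to obtain Hopf bifurcation for a delayed wave equation with a constant-coefficient linear part and a symmetric nonlinearity.

Several ingredients of our proof are borrowed. Condition \eqref{damp}, and its meaning in terms of a round trip along the characteristics, are due to Kmit and Recke \cite{KRift,KR}. In \cite{KRift} smoothness is likewise inherited from smooth approximations, which there are Picard iterates. The factorization in Section~\ref{sec:apriori} is Laplace's (see \cite{Dar}). The finite-rank modification in Section~\ref{sec:LS} is E.~Schmidt's (see \cite{VT}). Approximation combined with estimates for the differentiated equation is a classical method for periodic solutions of wave equations (see \cite{Rab,Vej}). Section~\ref{sec:bif} is the usual last step of a Hopf bifurcation proof, as in \cite{CR}.

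We use only the following results without proof: the contraction principle, the classical implicit function theorem, the Fredholm alternative for compact perturbations of isomorphisms, and the theorems of Arzel\`a--Ascoli and Fej\'er.

\section{An a priori estimate}\label{sec:apriori}

Write $p:=(\om,\tau,\la)$, $p_0:=(1,\tau_0,0)$ and
$$
X:=\{u\in C^2_{2\pi}:\ u(t,0)=\d_xu(t,1)=0\}.
$$
We separate the linear part of \eqref{problem} by setting
\begin{align*}
L_pu&:=\om^2\d_t^2u-a^2\d_x^2u-b_3u-b_4u(t-\om\tau,x)-b_5\om\d_tu-b_6\d_xu,\\
J_pu&:=(u,\ u(t-\om\tau,x),\ \om\d_tu,\ \d_xu),\\
N_p(u)&:=g(x,\la,J_pu),\qquad g(x,\la,\zeta):=b(x,\la,\zeta)-\textstyle\sum_{j=1}^4b_{j+2}(x,\la)\zeta_j .
\end{align*}
Then $g$ and $\d_\zeta g$ vanish at $\zeta=0$, and \eqref{problem} is the equation $L_pu=N_p(u)$ for $u\in X$.

\begin{lemma}\label{lem:apriori}
There is a constant $C$ such that, for all $p$ near $p_0$ and all $u\in X$,
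$$
\|u\|_1\le C\left(\|L_pu\|_\infty+\|u\|_\infty\right).
$$
\end{lemma}

\begin{proof}
Let $R:=\|L_pu\|_\infty+\|u\|_\infty$. The symbol $O(R)$ denotes terms bounded by a constant multiple of $R$, uniformly in $t,x,u$ and in $p$ near $p_0$. Set
$$
\d_\pm:=\om\d_t\pm a\d_x,\qquad
d_\pm:=\frac12\left(b_5\pm\Big(\frac{b_6}a-\d_xa\Big)\right),\qquad
z_\pm:=\d_\pm u-d_\mp u .
$$
For either choice of sign,
$L_pu=\d_\mp\d_\pm u-d_+\d_+u-d_-\d_-u-b_3u-b_4u(t-\om\tau,x)$. Therefore
$$
(\d_\mp-d_\pm)z_\pm=L_pu+b_4u(t-\om\tau,x)+(b_3+d_+d_-\pm a\,\d_xd_\mp)u=O(R).
$$
Along the curves $x\mapsto(t\mp\om\theta(x),x)$, where $\theta(x):=\int_0^xd\xi/a$, these are the ordinary differential equations $dz_\pm/dx=\mp(d_\pm/a)z_\pm+O(R)$. Hence
$$
z_\pm(t\mp\om\theta(x),x)=e_\pm(x)z_\pm(t,0)+O(R),\qquad
e_\pm(x):=\exp\left(\mp\int_0^x\frac{d_\pm}a\,d\xi\right).
$$
At $x=0$ we have $z_\pm=\pm a\d_xu$, so $m:=\max_t|z_+(t,0)|=\max_t|z_-(t,0)|$. It follows that
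\begin{equation}\label{max}
\max_t|z_\pm(t,x)|=e_\pm(x)\,m+O(R).
\end{equation}
At $x=1$ we have $z_+-z_-=(d_+-d_-)u=O(R)$. Thus \eqref{max} gives $(e_-(1)-e_+(1))\,m=O(R)$. Now
$$
\frac{e_-(1)}{e_+(1)}=\exp\int_0^1\frac{b_5}a\,dx,
$$
and by \eqref{damp} this stays away from $1$ for small $\la$. So $m=O(R)$. By \eqref{max} we get $z_\pm=O(R)$, and hence $\om\d_tu\pm a\d_xu=O(R)$.
\end{proof}

\section{Lyapunov-Schmidt procedure}\label{sec:LS}

\subsection{Splitting of the equation}

Let $[S_\vp u](t,x):=u(t+\vp,x)$ and $c_ku:=\frac1\pi\int_0^{2\pi}u(t,\cdot)e^{-ikt}\,dt$. Then
\begin{equation}\label{modes}
c_1\Re(e^{it}y)=y,\qquad c_kL_pu=\Lambda(ik\om,\tau,\la)\,c_ku\quad(u\in X).
\end{equation}
Define
$$
\ell(u):=\frac{(c_1u,u_0)}{(u_0,u_0)},\qquad
A_pu:=L_pu+\Re\left(\ell(u)e^{it}u_*\right),\qquad
\psi:=\Re(e^{it}u_*).
$$
We have $\ell(S_\vp u)=e^{i\vp}\ell(u)$. Consequently $A_p$, like $L_p$ and $N_p$, commutes with time shifts, and a time shift makes $\ell(u)$ real and nonnegative. For $\eps\in\R$, the solutions of \eqref{problem} with $\ell(u)=\eps$ are precisely the solutions $u\in X$ of the system
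\begin{align}
A_pu&=N_p(u)+\eps\psi,\label{ext}\\
\ell(u)&=\eps.\label{int}
\end{align}

\subsection{Invertibility of the modified linearization}

For $n\ge1$ let $T_n^j$ be the closed subspace of $C^j_{2\pi}$ consisting of the trigonometric polynomials in $t$ of degree at most $n$, and let $X_n:=X\cap T_n^2$. On these spaces $\d_t$ and the delay act on finitely many coefficients, by multiplication with $ik$ and $e^{-ik\om\tau}$. Hence
\begin{equation}\label{smooth}
p\mapsto A_p\in{\cal L}(X_n;T_n^0)\quad\mbox{and}\quad
(u,p)\in T_n^1\times\R^3\mapsto N_p(u)\in C^0_{2\pi}\quad\mbox{are $C^\infty$-smooth.}
\end{equation}
Let $F_n:C^0_{2\pi}\to T_n^0$ be the Fej\'er mean with respect to $t$. It is an average of time shifts with a nonnegative weight. So $\|F_nf\|_\infty\le\|f\|_\infty$, and $F_n$ maps $X$ into $X_n$ and commutes with $A_p$ and with derivatives. By Fej\'er's theorem, $F_nf\to f$ uniformly for every $f\in C^0_{2\pi}$.

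\begin{lemma}\label{lem:inv}
There are an open ball $P\subset\R^3$ around $p_0$ and a constant $K$ such that
\begin{equation}\label{key}
\|u\|_1\le K\|A_pu\|_\infty\quad\mbox{for all }u\in X,\ p\in P.
\end{equation}
Moreover, $A_p:X_n\to T_n^0$ is an isomorphism for all $p\in P$ and $n\ge1$.
\end{lemma}

\begin{proof}
The operator $-a^2\d_x^2:X_n\to T_n^0$ is an isomorphism. The remaining terms of $A_p$ are bounded on $T_n^1$, into which $X_n$ is compactly embedded. So $A_p:X_n\to T_n^0$ is an isomorphism whenever it is injective. In particular, the second assertion follows from \eqref{key}.

We first show that $A_{p_0}$ is injective. Let $A_{p_0}u=0$. By \eqref{modes} and (A2), $c_ku=0$ for $k\ne\pm1$. Further, $\Lambda(i,\tau_0,0)c_1u+\ell(u)u_*=0$, so \eqref{orth} gives $\ell(u)=0$. By (A1), $c_1u$ is then a multiple of $u_0$, and $\ell(u)=0$ forces $c_1u=0$. As $u$ is real, $u=0$.

Suppose that \eqref{key} fails for every $P$ and $K$. Then there are $p_j\to p_0$ and $w_j\in X$ with $\|w_j\|_1=1$ and $\|A_{p_j}w_j\|_\infty\to0$. By the Arzel\`a--Ascoli theorem we may assume that $w_j\to w$ uniformly. Since $|\ell(w_j)|\le\mbox{const}\,\|w_j\|_\infty$, Lemma~\ref{lem:apriori} shows that $w\ne0$.

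Now fix $n$. We have $A_{p_j}F_nw_j=F_nA_{p_j}w_j\to0$, and by \eqref{smooth} the operators $A_{p_j}$ converge in ${\cal L}(X_n;T_n^0)$ to the isomorphism $A_{p_0}$. Hence $F_nw=\lim_jF_nw_j=0$. This holds for all $n$, so $w=0$, a contradiction.
\end{proof}

\section{The external Lyapunov-Schmidt equation}\label{sec:ext}

Let $N_p'(u)w:=\d_\zeta g(x,\la,J_pu)J_pw$. Since $\d_\zeta g$ vanishes at $\zeta=0$, we can fix $r>0$ such that
\begin{equation}\label{small}
K\|N_p'(u)w\|_\infty\le\tfrac12\|w\|_1,\qquad
K\|N_p(u)-N_p(v)\|_\infty\le\tfrac12\|u-v\|_1
\end{equation}
for all $p\in P$ and $u,v,w\in C^1_{2\pi}$ with $\|u\|_1,\|v\|_1\le r$. Let $Q$ be the set of all $q=(\eps,p)\in\R\times P$ with $K|\eps|\,\|\psi\|_\infty<r/2$.

\begin{lemma}\label{lem:ext}
For each $q\in Q$, equation \eqref{ext} has exactly one solution $u=U(q)\in X$ with $\|u\|_1\le r$. The map $U:Q\to C^k_{2\pi}$ is $C^\infty$-smooth for every $k$.
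\end{lemma}

Uniqueness is immediate: by \eqref{key} and \eqref{small}, two such solutions satisfy $\|u-v\|_1\le\frac12\|u-v\|_1$. We obtain $U$ as a limit of solutions of the truncated equations
\begin{equation}\label{gal}
A_pU_n=F_nN_p(U_n)+\eps\psi,\qquad U_n\in X_n .
\end{equation}

\begin{claim}\label{cl:1}
For all $n\ge1$ and $q\in Q$, equation \eqref{gal} has a solution $U_n(q)$ with $\|U_n(q)\|_1<r$, and $U_n:Q\to X_n$ is $C^\infty$-smooth.
\end{claim}

\begin{subproof}
By Lemma~\ref{lem:inv} and \eqref{smooth}, the map $G(u,q):=A_p^{-1}(F_nN_p(u)+\eps\psi)$ is smooth from $T_n^1\times Q$ into $X_n\subset T_n^1$. By \eqref{key} and \eqref{small}, $G(\cdot,q)$ sends the ball $\|u\|_1\le r$ of $T_n^1$ into its interior, and $\|\d_uG\|\le1/2$ on this ball. So there is a unique fixed point $U_n(q)$ in the ball. By the classical implicit function theorem it depends smoothly on $q$ in $T_n^1$, and then also in $X_n$, because $U_n=G(U_n,q)$.
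\end{subproof}

From now on we regard $U_n$ as a function of $(t,x,q)$. Dividing \eqref{gal} by $a^2$, we get
\begin{equation}\label{xx}
\d_x^2U_n=B_pU_n-a^{-2}\left(F_nN_p(U_n)+\eps\psi\right),\qquad B_p:=a^{-2}A_p+\d_x^2 .
\end{equation}
Here $B_pu$ is a linear combination of $\d_t^2u$, the components of $J_pu$, and $\Re(\ell(u)e^{it}u_*)$, with coefficients smooth in $(x,p)$. In particular, it contains no second derivative in $x$.

\begin{claim}\label{cl:2}
For every $D=\d_t^m\d_q^\nu$, the norm $\|DU_n\|_1$ is bounded uniformly in $n$ and $q\in Q$.
\end{claim}

\begin{subproof}
Say that $D'=\d_t^{m'}\d_q^{\nu'}$ \emph{precedes} $D$ if $|\nu'|<|\nu|$ (with $m'$ arbitrary), or if $\nu'=\nu$ and $m'<m$. We use induction on $|\nu|$ and, for fixed $\nu$, on $m$. Claim~\ref{cl:1} covers $m=|\nu|=0$. So let $m+|\nu|>0$, and assume the bound for all $D'$ preceding $D$. Write $O(1)$ for terms whose maximum norm is bounded uniformly in $n$ and $q$.

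The operators $B_p$ and $J_p$ commute with $\d_t$. A $q$-derivative that falls on one of their coefficients, or on the shift $\om\tau$, may produce an additional $t$-derivative, but it leaves fewer $q$-derivatives for $U_n$. Therefore
$$
D(B_pU_n)=B_pDU_n+O(1),\qquad D(J_pU_n)=J_pDU_n+O(1),\qquad D'(J_pU_n)=O(1)
$$
for all $D'$ preceding $D$. By the chain rule, $D[N_p(U_n)]$ is the sum of $\d_\zeta g(x,\la,J_pU_n)D(J_pU_n)$ and of products of derivatives of $g$ with factors $D'(J_pU_n)$. Hence
$$
D[N_p(U_n)]=N_p'(U_n)DU_n+O(1),\qquad D'[N_p(U_n)]=O(1).
$$
Apply $D$ to \eqref{xx} and multiply by $a^2$. Since $F_n$ commutes with $D$ and has norm at most one, we obtain
$$
A_pDU_n=F_n\left[N_p'(U_n)DU_n\right]+O(1).
$$
By Claim~\ref{cl:1}, $DU_n\in X_n$. So \eqref{key} and \eqref{small} give $\|DU_n\|_1\le\frac12\|DU_n\|_1+O(1)$, which proves the bound.
\end{subproof}

\begin{claim}\label{cl:3}
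Every derivative $\d_x^j\d_t^m\d_q^\nu U_n$ exists, is continuous, and is bounded on $\R\times[0,1]\times Q$ uniformly in $n$.
\end{claim}

\begin{subproof}
For $j\le1$ this follows from Claims~\ref{cl:1} and~\ref{cl:2}. Suppose it holds up to some $j\ge1$, for all $m$ and $\nu$. The right-hand side of \eqref{xx} contains at most one $x$-derivative of $U_n$, and $u_*$ is $C^\infty$-smooth. So we may apply $\d_x^{j-1}\d_t^m\d_q^\nu$ to \eqref{xx}, and this gives the assertion for $j+1$.
\end{subproof}

The set $Q$ is bounded and convex. By Claim~\ref{cl:3}, the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $(U_n)$ converges uniformly, together with all derivatives, to a function $U$. This function is $C^\infty$-smooth in $(t,x,q)$ with bounded derivatives. Thus $U:Q\to C^k_{2\pi}$ is $C^\infty$-smooth for every $k$. Also $U(q)\in X$ and $\|U(q)\|_1\le r$. Finally, along the subsequence,
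$$
\|F_nN_p(U_n)-N_p(U)\|_\infty\le\|N_p(U_n)-N_p(U)\|_\infty+\|F_nN_p(U)-N_p(U)\|_\infty\to0 .
$$
Hence $U(q)$ solves \eqref{ext}, and Lemma~\ref{lem:ext} is proved.

\section{The bifurcation equation}\label{sec:bif}

Since $S_\pi\psi=-\psi$, the uniqueness in Lemma~\ref{lem:ext} gives $U(0,p)=0$ and $U(-\eps,p)=S_\pi U(\eps,p)$. Set
$$
V(\eps,p):=\int_0^1\d_\eps U(s\eps,p)\,ds,\qquad H(\eps,p):=\ell(V(\eps,p))-1 .
$$
Then $U=\eps V$, the map $V$ is smooth into every $C^k_{2\pi}$, and the complex-valued function $H$ is smooth and even in $\eps$. For $\eps\ne0$, the function $U(\eps,p)$ satisfies \eqref{int} if and only if
\begin{equation}\label{bif}
H(\eps,\om,\tau,\la)=0 .
\end{equation}

Differentiation of \eqref{ext} at $\eps=0$ gives $A_pV(0,p)=\psi$. For $p=p_0$ this equation is solved by $\Re(e^{it}u_0)$. By \eqref{key}, therefore,
\begin{equation}\label{V0}
V(0,p_0)=\Re(e^{it}u_0),\qquad H(0,p_0)=0 .
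\end{equation}
For general $p$, put $y(p):=c_1V(0,p)$. Applying $c_1$ to $A_pV(0,p)=\psi$, we get
$$
\Lambda(i\om,\tau,\la)y(p)+H(0,p)u_*=0 .
$$
By \eqref{orth} and the definitions of $\sigma$ and $\gamma$, for $y\in Y$ close to $u_0$ in the maximum norm,
\begin{equation}\label{expand}
\begin{split}
(\Lambda(i\om,\tau,0)y,u_*)&=\big([\Lambda(i\om,\tau,0)-\Lambda(i,\tau_0,0)]y,u_*\big)\\
&=i\sigma(\om-1)+i\gamma(\tau-\tau_0)+O\big(h^2+h\|y-u_0\|_\infty\big),
\end{split}
\end{equation}
where $h:=|\om-1|+|\tau-\tau_0|$. Since $y(p_0)=u_0$, it follows that
$$
\d_\om H(0,p_0)=-i\sigma,\qquad \d_\tau H(0,p_0)=-i\gamma .
$$
Assumption (A3) says that these two numbers are linearly independent over $\R$.

The classical implicit function theorem now provides $\eps_0>0$ and a neighborhood $W$ of $(1,\tau_0)$ with the following property. For $|\eps|,|\la|\le\eps_0$, equation \eqref{bif} has exactly one solution $(\om,\tau)=(\hat\om(\eps,\la),\hat\tau(\eps,\la))$ in $W$, and this solution is smooth in $(\eps,\la)$. It is even in $\eps$, because $H$ is. Define
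$$
\hat u(\eps,\la):=V(\eps,\hat\om(\eps,\la),\hat\tau(\eps,\la),\la).
$$

Assertions (iv) and (v) of Theorem~\ref{thm:hopf} follow from the smoothness of $V$. Assertion (ii) follows from \eqref{V0} and evenness. For $\eps>0$ the function $\eps\hat u(\eps,\la)$ solves \eqref{ext}--\eqref{int}, and hence \eqref{problem}. It is non-stationary because $\ell(\hat u(\eps,\la))=1$. This is (i).

To prove (iii), let $(u,p)$ be as in that assertion. After a time shift we have $\eps:=\ell(u)\ge0$, and $u$ solves \eqref{ext}--\eqref{int}. If $\delta$ is small enough, then $\|u\|_1\le r$, $(\eps,p)\in Q$, $\eps,|\la|\le\eps_0$ and $(\om,\tau)\in W$. Lemma~\ref{lem:ext} gives $u=U(\eps,p)$, and $\eps>0$ because $u\ne0$. So \eqref{bif} holds. Hence $\om=\hat\om(\eps,\la)$, $\tau=\hat\tau(\eps,\la)$ and $u=\eps\hat u(\eps,\la)$. The proof of Theorem~\ref{thm:hopf} is complete.\hfill$\Box$

\section{The bifurcation direction}\label{sec:dir}

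We prove Proposition~\ref{prop:dir}. Let $\la=0$, $p=(\hat\om(\eps,0),\hat\tau(\eps,0),0)$ and $u=\eps\hat u(\eps,0)$. By Theorem~\ref{thm:hopf}(ii), \eqref{modes} and \eqref{expand},
$$
(c_1L_pu,u_*)=\frac{\eps^3}2\left(i\sigma\,\d_\eps^2\hat\om(0,0)+i\gamma\,\d_\eps^2\hat\tau(0,0)\right)+O(\eps^4).
$$
On the other hand,
$$
g(x,0,\zeta)=\frac16\sum_{j=1}^4\beta_j^0\zeta_j^3+O(|\zeta|^4),\qquad
J_pu=\eps\Re\left(e^{it}(u_0,e^{-i\tau_0}u_0,iu_0,u_0')\right)+O(\eps^2).
$$
Since $c_1[(\Re(e^{it}z))^3]=\frac34|z|^2z$, we get $(c_1N_p(u),u_*)=\eps^3I/8+O(\eps^4)$. Thus $L_pu=N_p(u)$ implies
$$
i\,\d_\eps^2\hat\om(0,0)+i\,\frac\gamma\sigma\,\d_\eps^2\hat\tau(0,0)=\frac I{4\sigma}.
$$
The real part of the left-hand side is $-\rho\,\d_\eps^2\hat\tau(0,0)$, which proves the formula.\hfill$\Box$

\section{The norm in the uniqueness assertion}\label{sec:norm}

\subsection{Proof of Proposition~\ref{prop:norm}(i)}

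Here $g=g_0+g_3\zeta_3+g_4\zeta_4$, where $g_0,g_3,g_4$ depend only on $(x,\la,\zeta_1,\zeta_2)$ and vanish for $\zeta_1=\zeta_2=0$. So for a solution with $\|u\|_\infty\le1$ and $p$ near $p_0$, Lemma~\ref{lem:apriori} gives
$$
\|u\|_1\le\mbox{const}\,\|u\|_\infty(1+\|u\|_1).
$$
If $\|u\|_\infty$ is small, then $\|u\|_1\le\mbox{const}\,\|u\|_\infty$, and Theorem~\ref{thm:hopf}(iii) applies.\hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:norm}(ii)}

We start from a linear equation and construct rapidly oscillating functions that solve it outside a thin strip. In the strip their gradients are large. There the error can be absorbed into $b$ without changing $b$ near $\zeta=0$.

\paragraph{The linear equation.}
Take $a=2/\pi$, $\tau_0=\pi/2$, $b_3=b_6=0$ and $b_4=b_5=-1$. Then \eqref{damp} holds, and
$$
\Lambda(ik,\tau_0,0)y=\left(-k^2+ik+(-i)^k\right)y-\frac4{\pi^2}y''.
$$
This operator has a kernel if and only if $-k^2+ik+(-i)^k=-j^2$ for an odd integer $j$. The imaginary part forces $|k|\le1$, and the real part excludes $k=0$. So (A1) and (A2) hold, with $u_0=u_*=\sqrt2\sin(\pi x/2)$. Further, $\sigma=1+i(2+\pi/2)$ and $\gamma=i$, so (A3) holds too.

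\paragraph{The oscillating functions.}
Let $k\equiv1\pmod4$ be large, and set
$$
\kappa:=\frac\pi2\sqrt{k^2-i(k-1)}=\frac\pi2\Big(k-\frac i2\Big)+O(1/k),\qquad
y_L:=\frac{\sin\kappa x}{\sin(\kappa/2)},\qquad
y_R:=\frac{\cos\kappa(1-x)}{\cos(\kappa/2)} .
$$
Both functions solve the differential equation $\Lambda(ik,\tau_0,0)y=0$, and they are bounded on $[0,1]$ uniformly in $k$. They satisfy $y_L(0)=y_R'(1)=0$ and $y_L(1/2)=y_R(1/2)=1$. Their derivatives at $x=1/2$ are $\kappa\cot(\kappa/2)$ and $\kappa\tan(\kappa/2)$. Modulo $\pi$, the numbers $\kappa/2$ converge to $\pi/4-i\pi/8$. So both derivatives are $O(k)$, and their real parts, divided by $k$, converge to $\pi/(2\cosh(\pi/4))>1$.

Glue $y_L$ to $y_R$ at $x=1/2$ and round off the corner. To be precise, let $\phi$ be a smooth convex function with $\phi(s)=\max\{s,0\}$ for $|s|\ge\eta$, and put
$$
y_k(x):=y_L(x)+\phi(x-\tfrac12)\,\frac{y_R(x)-y_L(x)}{x-\frac12}.
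$$
Then $y_k\in Y$ is smooth, and $\Lambda(ik,\tau_0,0)y_k$ vanishes outside $I_k:=[\frac12-\eta,\frac12+\eta]$. On $I_k$, as $\eta\to0$, the values of $y_k$ approach $1$ and those of $y_k'$ approach the segment joining $y_L'(1/2)$ and $y_R'(1/2)$. So we can choose $\eta=\eta(k)$ such that, with $C$ independent of $k$,
\begin{equation}\label{strip}
|y_k|\le C\ \mbox{ on }[0,1],\qquad
|y_k'|\le Ck\ \mbox{ and }\ \Re(y_k'\overline{y_k})>k\ \mbox{ on }I_k .
\end{equation}

Let $v_k:=k^{-1/2}\Re(e^{ikt}y_k)$. Then $v_k\in X$ and $\|v_k\|_\infty\to0$. By \eqref{strip}, for $x\in I_k$ the $\R$-linear map $z\in\C\mapsto(\Re(z\,iky_k),\Re(z\,y_k'))$ has norm $O(k)$, and its determinant has modulus greater than $k^2$. This has two consequences. First, with $c>0$ independent of $k$,
\begin{equation}\label{grad}
|(\d_tv_k,\d_xv_k)|\ge c\sqrt k\quad\mbox{on }\R\times I_k,
\end{equation}
so $\|v_k\|_1\to\infty$. Second, $iky_k$ and $y_k'$ are linearly independent over $\R$ at each point of $I_k$. Hence $\Lambda(ik,\tau_0,0)y_k=f_k\,iky_k+h_k\,y_k'$ with smooth real functions $f_k,h_k$ supported in $I_k$. Equivalently,
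\begin{equation}\label{defect}
L_{p_0}v_k=f_k(x)\d_tv_k+h_k(x)\d_xv_k .
\end{equation}

\paragraph{The nonlinearity.}
Choose a smooth $\chi:\R\to\R$ with $\chi(s)=0$ for $s\le1/2$ and $\chi(s)=1$ for $s\ge1$. Choose smooth $\vartheta_k:\R\to\R$ with $\vartheta_k(1/k)=1$ and $\vartheta_k(1/j)=0$ for all other $j\in\N$. Define
$$
b(x,\la,\zeta):=-\zeta_2-\zeta_3+\sum_k\vartheta_k(\la)\,
\chi\left(\frac{\zeta_3^2+\zeta_4^2}{c^2k}\right)\big(f_k(x)\zeta_3+h_k(x)\zeta_4\big),
$$
where the sum runs over all large $k\equiv1\pmod4$. The sum is locally finite and vanishes near $\zeta=0$. So $b$ is $C^\infty$-smooth and has the linearization chosen above, and all hypotheses of Theorem~\ref{thm:hopf} hold. By \eqref{grad} and \eqref{defect}, $v_k$ solves \eqref{problem} with $\om=1$, $\tau=\tau_0$ and $\la=1/k$.\hfill$\Box$

\end{document}
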